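# A short proof of the Edelstein–Kelly type theorem for quadratic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Peleg and Shpilka that underlies polynomial time identity testing of $\Sigma^{[3]}\Pi\Sigma\Pi^{[2]}$ circuits. The proof needs no classification of pairs of quadratics and no linear Sylvester–Gallai theorem. It also yields a robust Sylvester–Gallai theorem for products of quadratics.

## 1 Introduction

In polynomial identity testing (PIT) one must decide whether an arithmetic circuit computes the zero polynomial. A standard route to deterministic algorithms for small depth circuits is a *rank bound*, which says that the polynomials at the bottom of an identity span a space of small dimension. This paper gives a new proof of the rank bound for sums of three products of quadratics.

**Sylvester–Gallai type theorems and PIT:** Suppose that $\prod_i A_i+\prod_j B_j+\prod_l C_l=0$. Wherever factors of two of the products vanish, a factor of the remaining product vanishes too. For linear factors this is the colored Sylvester–Gallai condition of Edelstein and Kelly [EK66]. Beecken, Mittmann and Saxena [BMS13] conjectured rank bounds for identities with factors of higher degree. Gupta [Gup14] proposed to derive such bounds from the vanishing condition alone.

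**Known results:** Shpilka [Shp19] handled quadratics when a single third polynomial vanishes on all the common zeros of a pair. Peleg and Shpilka removed this restriction, first for one set [PS20] and then for three [PS21]. Their proofs classify the ways in which a product of quadratics can lie in the radical of two others, and then analyze how the cases interact.

Garg, Oliveira and Sengupta [GOS25a, GOS25b] gave an argument with fewer cases that addresses all bounded degrees. It uses strong algebras, graded quotients, bounds on the number of non-prime ideals, a potential function, and the robust linear Sylvester–Gallai theorem. Rank bounds for $\Sigma^{[k]}\Pi\Sigma\Pi^{[2]}$ identities were recently proved in [GOSSS26].

### 1.1 Our results

We prove Theorem 1.6 of [PS21], with an explicit constant. Call a finite set of homogeneous polynomials in $\mathbb C[x_1,\dots,x_n]$ *admissible* if no two of its members are linearly dependent, and each member is an irreducible quadratic or the square of a nonzero linear form.

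**Theorem 1.1.** *Let an admissible set $\mathcal T$ be partitioned into nonempty sets $\mathcal T_1,\mathcal T_2,\mathcal T_3$. Suppose that every common zero of two polynomials from different parts is a zero of some polynomial in the remaining part. Then $\dim\operatorname{span}\mathcal T\le\binom{3602}{2}$.*

That the parts are nonempty and disjoint is implicit in [PS21]. Otherwise one could take $\mathcal T_2=\mathcal T_3=\emptyset$ or $\mathcal T_1=\mathcal T_2=\mathcal T_3$.

The same argument answers, for admissible sets, the problem posed in [PS21, Section 1.3].

**Theorem 1.2.** *Let $\mathcal T$ be admissible and let $0<\delta\le1$. Suppose that for each $Q\in\mathcal T$ there are at least $\delta|\mathcal T|$ polynomials $Q'\in\mathcal T\setminus\{Q\}$ such that every common zero of $Q$ and $Q'$ is a zero of some third member of $\mathcal T$. Then $\dim\operatorname{span}\mathcal T=O(1/\delta^2)$.*

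Here the third member may depend on the zero. When it does not, a bound of $\mathrm{poly}(1/\delta)$ was proved in [PS22, GOS22].

### 1.2 Proof outline

Restricting the polynomials to a generic plane gives an arrangement of lines and conics. As the plane is translated, at most three coefficients of each curve $f$ change. Their gradients span a space $E_f\subseteq\mathbb C^n$ of dimension at most $3$, whatever the rank of the original quadratic. It suffices to bound $D=\dim\sum_f E_f$.

The motion of two curves determines the motion of their common points. Hence three concurrent curves give a linear relation among their three spaces. After a suitable linear map, each of $m$ such spaces makes a small angle with only $O(m/D)$ others. On the other hand, every relation that survives the map forces a small angle. Counting relations then bounds $D$.

The linear algebra comes from earlier work:

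- Isotropic scaling is due to Barthe [Bar98] and Forster [For02]. Dvir and Hu [DH16] applied it to Sylvester–Gallai configurations of subspaces.
- The scheme of taking a quotient, scaling, and counting correlations appears for vectors in Dvir, Saraf and Wigderson [DSW14] and in Kroeker and Lund [KL26].
- The compactness argument in Section 5 follows Bennett, Carbery, Christ and Tao [BCCT08].
- Dvir, Garg, Oliveira and Solymosi [DGOS18] used scaling to bound the motions of point sets with many collinear triples.

Shrinking the largest of the three sets is an idea from [Shp19]. What we add is the passage from polynomials to the spaces $E_f$, which makes these tools applicable.

### 1.3 Conclusions and future research

We have not optimized the constants, and the best bound in Theorem 1.1 is presumably far smaller.

It is natural to try the method in higher degree. There, Lemma 4.4 needs an extra hypothesis: the sets $\{x\}$, $\{y\}$ and $\{x^3+y^3+xyz_i: i\le m\}$ satisfy the vanishing condition and have unbounded rank. This example does not come from an identity. It does have to be excluded from three-set statements in degree at least $3$, including the one in the arXiv version of [GOS25b].

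### 1.4 Organization

Section 2 collects standard algebra. Section 3 states the scaling lemma, and Section 4 proves both theorems. The scaling lemma is proved in Section 5.

## 2 Preliminaries

### 2.1 Notation

Spans and dimensions are over $\mathbb C$. The space $\mathbb C^N$ carries the standard Hermitian inner product, and $\preceq$ is the positive semidefinite order. We write $\operatorname{trdeg}\mathcal T$ for the transcendence degree of $\mathcal T$ over $\mathbb C$.

### 2.2 Facts from algebra

By the Jacobian criterion, $\operatorname{trdeg}\mathcal T$ equals the rank of the Jacobian matrix of $\mathcal T$ over $\mathbb C(x_1,\dots,x_n)$. In bounded degree it also controls the linear rank.

**Fact 2.1.** *If $\mathcal T$ is a finite set of polynomials of degree at most $2$ and $\operatorname{trdeg}\mathcal T=r$, then $\dim\operatorname{span}\mathcal T\le\binom{r+2}{2}$.*

*Proof.* Take a nonzero $r\times r$ minor of the Jacobian, say with respect to $x_1,\dots,x_r$. Substitute constants for the other variables so that this minor stays nonzero. The substitution maps the domain $\mathbb C[\mathcal T]$ onto a subalgebra of $\mathbb C[x_1,\dots,x_r]$ that still has transcendence degree $r$. A quotient by a nonzero prime ideal would have smaller transcendence degree, so the map is injective. It sends $\operatorname{span}\mathcal T$ into the polynomials of degree at most $2$ in $r$ variables. ∎

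Let $k\subset\mathbb C$ be a field, and let $t_1,\dots,t_n\in\mathbb C$ be algebraically independent over $k$. Let $K\subseteq\mathbb C$ be the algebraic closure of $k(t_1,\dots,t_n)$. The derivations $\partial/\partial t_i$ extend uniquely to $K$. Thus every $u\in K$ has a gradient $\nabla u\in K^n\subseteq\mathbb C^n$, and $\nabla$ vanishes on $k$.

**Fact 2.2.** *If $u$ is algebraic over $k(S)$, where $S\subseteq K$, then $\nabla u\in\operatorname{span}\{\nabla s:s\in S\}$.*

*Proof.* For elements of $k(S)$ this is the chain rule. In general, let $P(z)=\sum_j c_jz^j$ be the minimal polynomial of $u$ over $k(S)$. Then $P'(u)\nabla u=-\sum_j u^j\nabla c_j$, and $P'(u)\ne0$. ∎

## 3 Scaling an arrangement of subspaces

**Lemma 3.1.** *Let $E_1,\dots,E_m\subseteq\mathbb C^n$ be subspaces of dimension at most $3$ whose sum has dimension $D\ge1$. There is a linear map $M:\mathbb C^n\to\mathbb C^N$, for some $N$, such that the spaces $ME_i$ are not all zero and the orthogonal projections $P_i$ onto them satisfy*
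$$\sum_{i=1}^m\|P_iw\|^2\le\frac{4m}{D}\qquad\text{for every unit vector }w.$$

The proof is in Section 5. Given $M$, call $i$ and $j$ *close* if there are unit vectors $u\in ME_i$ and $u'\in ME_j$ with $|\langle u,u'\rangle|\ge1/2$. If $ME_i\ne0$ then $i$ is close to itself. If $ME_i=0$ then $i$ is close to no index.

**Corollary 3.2.**

*(a) Each index is close to at most $\Delta:=48m/D$ indices.*

*(b) If $i,j,l$ are distinct and $ME_i\cap(ME_j+ME_l)\ne0$, then two of these three indices are close.*

*Proof.* (a) Let $\mathcal B$ be an orthonormal basis of $ME_i$. If $j$ is close to $i$, with unit vectors $u,u'$ as above, then $\sum_{w\in\mathcal B}\|P_jw\|^2\ge\|P_ju\|^2\ge1/4$. The sum of the left side over all $j$ is at most $12m/D$.

(b) There are three vectors, one from each space and not all zero, that sum to zero. Call the longest $u$ and the others $u',u''$. Then $\|u\|^2\le|\langle u,u'\rangle|+|\langle u,u''\rangle|$, so, say, $|\langle u,u'\rangle|\ge\|u\|^2/2$. Hence $u'\ne0$ and $|\langle u,u'\rangle|\ge\|u\|\|u'\|/2$. ∎

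## 4 Proof of Theorem 1.1

### 4.1 Restriction to a generic plane

Let $\mathcal T$ be admissible. To each $Q\in\mathcal T$ attach an irreducible form $F$ with $Q=F$ or $Q=F^2$. The coefficients of these forms generate a countable field $k_0$. Choose $\mathbf a,\mathbf b,\mathbf t\in\mathbb C^n$ whose $3n$ coordinates are algebraically independent over $k_0$. Put $k=k_0(\mathbf a,\mathbf b)$, and define $K$ and $\nabla$ from $k$ and $\mathbf t$ as in Section 2.2.

Each $F$ gives a plane curve, which we identify with its equation
$$f(x,y)=F(x\mathbf a+y\mathbf b+\mathbf t)=f^{\rm top}(x,y)+\alpha_fx+\beta_fy+\gamma_f .$$
Here $f^{\rm top}=F(x\mathbf a+y\mathbf b)$ is a nonzero form with coefficients in $k$, and $\gamma_f=F(\mathbf t)$. If $F$ is linear then $\alpha_f=\beta_f=0$. Let $\mathcal C$ be the set of these curves.

No nonzero polynomial over $k_0$ vanishes at $(\mathbf a,\mathbf b,\mathbf t)$. This has two consequences.

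- *Every curve is a line or a smooth conic.* An irreducible quadratic form has rank at least $3$, so its Gram determinant on three vectors is not identically zero.
- *The forms $f^{\rm top}$ are pairwise coprime, that is, no two curves meet at infinity.* The common zeros of two of the forms $F$ have codimension $2$, so they miss a general projective line. Hence the resultant of the two top forms is not identically zero as a function of $\mathbf a,\mathbf b$.

By Bézout's theorem, two distinct curves have between one and four common points in $\mathbb C^2$. The coordinates of these points are algebraic over the field generated by the coefficients of the two curves.

The projective closure of $f$ is the isomorphic image of $\mathbb P^1$ under three binary forms of degree $\deg f$. Substituting them into the homogenization of another curve $g$ gives a nonzero binary form $g|_f$ of degree $\deg f\cdot\deg g$. Its roots correspond to the common points of $f$ and $g$.

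For a curve $f$ and a point $p=(p_1,p_2)\in\mathbb C^2$, define
$$E_f=\operatorname{span}\{\nabla\alpha_f,\nabla\beta_f,\nabla\gamma_f\},\qquad v_f(p)=p_1\nabla\alpha_f+p_2\nabla\beta_f+\nabla\gamma_f\in E_f .$$
For $\mathcal A\subseteq\mathcal C$ write $E(\mathcal A)=\sum_{f\in\mathcal A}E_f$.

The gradient of $Q$ at $\mathbf t$ is $\nabla\gamma_f$ or $2\gamma_f\nabla\gamma_f$. So the Jacobian of $\mathcal T$ at $\mathbf t$ has rank at most $\dim E(\mathcal C)$. Its minors are polynomials over $k_0$, so those that vanish at $\mathbf t$ vanish identically. Therefore
$$\operatorname{trdeg}\mathcal T\le\dim E(\mathcal C).\tag{1}$$

**Lemma 4.1.** *Let $f,g,h\in\mathcal C$ be distinct.*

*(a) If all three pass through $p$, then $v_f(p)\in E_g+E_h$.*

*(b) If $f$ is a conic and $g|_f$, $h|_f$ are proportional, then $E_f\subseteq E_g+E_h$.*

*Proof.* (a) The coordinates of $p$ are algebraic over $k(\alpha_g,\beta_g,\gamma_g,\alpha_h,\beta_h,\gamma_h)$. By Fact 2.2, $\nabla p_1,\nabla p_2\in E_g+E_h$. This holds even if $g$ and $h$ are tangent at $p$. Applying $\nabla$ to $f(p)=0$ gives
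$$v_f(p)=-\frac{\partial f}{\partial x}(p)\,\nabla p_1-\frac{\partial f}{\partial y}(p)\,\nabla p_2 .$$

(b) The curves $g$ and $h$ have the same degree, and a nonzero linear combination of them vanishes on the conic $f$. So both are conics, and $f=\sigma g+\tau h$ for some $\sigma,\tau\in\mathbb C$. Then $f^{\rm top}=\sigma g^{\rm top}+\tau h^{\rm top}$. These three forms have coefficients in $k$, and the last two are linearly independent, so $\sigma,\tau\in k$. Thus $\nabla\alpha_f=\sigma\nabla\alpha_g+\tau\nabla\alpha_h$, and likewise for $\beta_f$ and $\gamma_f$. ∎

### 4.2 Counting close pairs

Let $\mathcal A\subseteq\mathcal C$. Two distinct curves of $\mathcal A$ are *partners in $\mathcal A$* if each of their common points lies on a third curve of $\mathcal A$.

**Proposition 4.2.** *If $|\mathcal A|=m$ and every curve of $\mathcal A$ has at least $\delta m>0$ partners in $\mathcal A$, then $\dim E(\mathcal A)\le1200/\delta$.*

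*Proof.* All curves in this proof belong to $\mathcal A$. We may assume that $D=\dim E(\mathcal A)\ge1$. Apply Lemma 3.1 to the spaces $E_f$ to obtain $M$, and put $\Delta=48m/D$.

Call $f$ *live* if $ME_f\ne0$, and let $\ell\ge1$ be the number of live curves. By Corollary 3.2(a), there are at most $\ell\Delta$ ordered close pairs. We first show that most relations survive the map $M$.

**Claim 4.3.** *If $f$ is live, then at most $16\Delta$ other curves meet $f$ only at points $p$ with $Mv_f(p)=0$.*

*Proof.* The affine map $p\mapsto Mv_f(p)$ is not identically zero. If $f$ is a line then this map is constant, and there are no such curves.

If $f$ is a conic, the zeros of the map lie on a line, so at most two of them are on $f$. For each curve $g$ in question, $g|_f$ is then a binary form of degree $2$ or $4$ with roots among two fixed points. Up to scalars there are at most $3+5=8$ such forms. Group the curves accordingly. It suffices to show that each group has at most $2\Delta$ members.

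This is clear if all members of the group are close to $f$. Otherwise fix a member $g$ that is not. By Lemma 4.1(b) and Corollary 3.2(b), every other member is close to $f$ or to $g$. Since $f$ is close to itself and is not in the group, the group has at most $1+(\Delta-1)+\Delta$ members. ∎

Call an ordered pair of partners $(f,g)$ *good* if they have a common point $p$ with $Mv_f(p)\ne0$. By the claim, there are at least $\ell(\delta m-16\Delta)$ good pairs.

For each good pair fix such a point $p$, and let $r_p\ge3$ be the number of curves through it. Choose $h$ uniformly among the $r_p-2$ curves through $p$ other than $f$ and $g$. By Lemma 4.1(a) and Corollary 3.2(b), one of the pairs $(f,g)$, $(f,h)$, $(g,h)$ is close.

Now fix an ordered pair of distinct curves, and count its occurrences in these triples.

- It occurs as $(f,g)$ at most once.
- It occurs as $(f,h)$ at most four times in expectation. Indeed, there are at most four choices for $p$. For each there are at most $r_p-2$ choices for $g$, and the required $h$ is then picked with probability $1/(r_p-2)$.
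- In the same way, it occurs as $(g,h)$ at most four times in expectation.

Summing over the close pairs gives $\ell(\delta m-16\Delta)\le9\ell\Delta$. Hence $\delta m\le25\Delta=1200m/D$. ∎

*Proof of Theorem 1.2.* Every curve has at least $\delta|\mathcal C|$ partners in $\mathcal C$. By Proposition 4.2 and (1), $\operatorname{trdeg}\mathcal T\le1200/\delta$. Now apply Fact 2.1. ∎

### 4.3 Three sets

Assume the hypothesis of Theorem 1.1, and let $\mathcal C_i$ be the set of curves that come from $\mathcal T_i$. A point that lies on curves of two of these sets also lies on a curve of the third. Number the sets so that $|\mathcal C_1|\ge|\mathcal C_2|\ge|\mathcal C_3|$.

**Lemma 4.4.** $E(\mathcal C_1)\subseteq E(\mathcal C_2\cup\mathcal C_3)$.

*Proof.* Let $L\subseteq K$ be the algebraic closure of the field generated over $k$ by the coefficients of the curves in $\mathcal C_2\cup\mathcal C_3$. Fix $f\in\mathcal C_1$. By Fact 2.2 it suffices to show that $\alpha_f,\beta_f,\gamma_f\in L$.

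Let $g\in\mathcal C_2\cup\mathcal C_3$, and choose its parametrization $(\phi_1:\phi_2:\phi_3)$ over $L$. Each common point of $f$ and $g$ lies on a second curve of $\mathcal C_2\cup\mathcal C_3$, so its coordinates are in $L$. Hence $f|_g=c\psi$, where $c\in\mathbb C$ and $\psi$ is a binary form over $L$.

Take $0\ne s\in L^2$ with $\phi_3(s)=0$. Then
$$c\,\psi(s)=f^{\rm top}(\phi_1(s),\phi_2(s))\in L .$$
This value is nonzero, because $f$ and $g$ do not meet at infinity. So $c\in L$, and therefore $f(q)\in L$ for every point $q\in L^2$ of $g$.

There are at least two curves $g$, each with infinitely many such points, so three of these points are not collinear. At all three, $\alpha_fq_1+\beta_fq_2+\gamma_f=f(q)-f^{\rm top}(q)$ lies in $L$. Solving this linear system gives $\alpha_f,\beta_f,\gamma_f\in L$. ∎

*Proof of Theorem 1.1.* Take any $\mathcal C_1'\subseteq\mathcal C_1$ with $|\mathcal C_1'|=|\mathcal C_2|$, and let $\mathcal A=\mathcal C_1'\cup\mathcal C_2\cup\mathcal C_3$. Each curve of $\mathcal C_1'$ is a partner in $\mathcal A$ of each curve of $\mathcal C_2\cup\mathcal C_3$, since the required third curves lie in $\mathcal C_2\cup\mathcal C_3$. So every curve of $\mathcal A$ has at least $|\mathcal C_2|\ge|\mathcal A|/3$ partners.

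Proposition 4.2 gives $\dim E(\mathcal A)\le3600$, and Lemma 4.4 gives $E(\mathcal C)=E(\mathcal A)$. By (1), $\operatorname{trdeg}\mathcal T\le3600$. Fact 2.1 completes the proof. ∎

## 5 Missing proof from Section 3

*Proof of Lemma 3.1.* Put $\mu=3m/D$ and $\lambda=4m/D$.

**Step 1: choosing a quotient.** Consider the nonzero quotients $V$ of $\sum_iE_i$ in which the images $V_i$ of the $E_i$ satisfy $\sum_i\dim V_i\le\mu\dim V$. The space $\sum_iE_i$ itself is one of them. Choose one of least dimension. Then
$$\sum_i\dim(V_i\cap W)\le\mu\dim W\qquad\text{for every subspace }W\subseteq V.\tag{2}$$
Indeed, a subspace $W$ violating (2) would be proper and nonzero, and $V/W$ would be a smaller quotient of the same kind.

The $V_i$ span $V$, so they are not all zero. Discard those that are zero, and identify $V$ with $\mathbb C^N$.

**Step 2: choosing an inner product.** Let the columns of $B_i$ form a basis of $V_i$. We show that
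$$\Psi(H)=\sum_i\log\det(B_i^*HB_i)-\lambda\log\det H$$
attains a minimum on the set of positive definite matrices $H\preceq I$.

Take a sequence $H_\nu$ along which $\Psi$ tends to its infimum. Write
$$H_\nu=U_\nu\operatorname{diag}(e^{-y_1},\dots,e^{-y_N})\,U_\nu^*,$$
where $U_\nu$ is unitary and $y_1\ge\dots\ge y_N\ge y_{N+1}:=0$ depend on $\nu$. Passing to a subsequence, assume that $U_\nu\to U$.

Let $W_j$ be the span of the first $j$ columns of $U$, and let $J_i=\{j:V_i\cap W_j\ne V_i\cap W_{j-1}\}$. The space $V_i$ has a basis with one vector in $W_j\setminus W_{j-1}$ for each $j\in J_i$. By triangularity, the maximal minor of $U^*B_i$ on the rows $J_i$ is nonzero. So the same minor of $U_\nu^*B_i$ is bounded away from zero for large $\nu$.

All terms in the Cauchy–Binet expansion of $\det(B_i^*H_\nu B_i)$ are nonnegative. Keeping only the term indexed by $J_i$ gives
$$\log\det(B_i^*H_\nu B_i)\ge-\sum_{j\in J_i}y_j-O(1),$$
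with a constant independent of $\nu$. By summation by parts and (2),
$$\sum_i\sum_{j\in J_i}y_j=\sum_{j=1}^N(y_j-y_{j+1})\sum_i\dim(V_i\cap W_j)\le\mu\sum_{j=1}^Nj\,(y_j-y_{j+1})=\mu\sum_{j=1}^Ny_j .$$
Thus $\Psi(H_\nu)\ge(\lambda-\mu)\sum_jy_j-O(1)$. Since $\Psi(H_\nu)$ is bounded above and $\lambda>\mu$, the $y_j$ are bounded. A subsequence of $H_\nu$ therefore converges to a positive definite minimizer $H=S^*S$.

**Step 3: perturbing the minimizer.** Let $M$ be the quotient map followed by $S$, extended linearly to $\mathbb C^n$. Then $ME_i=SV_i$, and $P_i=SB_i(B_i^*HB_i)^{-1}B_i^*S^*$.

For a unit vector $w$ and $0\le\varepsilon<1$, the matrix $H'=S^*(I-\varepsilon ww^*)S$ is positive definite and satisfies $H'\preceq H\preceq I$. The formula for the determinant of a rank one update gives
$$0\le\Psi(H')-\Psi(H)=\sum_i\log\bigl(1-\varepsilon\|P_iw\|^2\bigr)-\lambda\log(1-\varepsilon).$$
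Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain $\sum_i\|P_iw\|^2\le\lambda$. ∎
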